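\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Pappus Representations, Positive Matrices, and the Barbot Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}

\def\C{\mbox{\boldmath{$C$}}}
\def\P{\mbox{\boldmath{$P$}}}
\def\R{\mbox{\boldmath{$R$}}}
\def\Z{\mbox{\boldmath{$Z$}}}
\def\tr{\operatorname{tr}}

\begin{document}

\maketitle

\begin{abstract}
Consider the discrete faithful actions of the modular group on
$SL_3(\R)/SO(3)$ in which the order $2$ generator fixes just one point.
Schwartz proved that their moduli space has a component homeomorphic to
$\R^2 \times [0,\infty)$, with the Pappus representations on the boundary
and Anosov representations inside. We give a short proof that can be
checked by hand. The component is cut out by one trace inequality, and
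this inequality produces a basis in which four matrices have
nonnegative entries.
\end{abstract}

\section{Introduction}

Write $X$ for the symmetric space $SL_3(\R)/SO(3)$ and $G=\Z/2*\Z/3$ for
the modular group, with generators $\sigma_2$ and $\sigma_3$. We study
the discrete faithful representations $\rho: G \to {\rm Isom}(X)$ for
which $\rho(\sigma_2)$ fixes exactly one point of $X$. Their conjugacy
classes form a space $\mathcal{DFR}$.

By iterating Pappus's Theorem, Schwartz [{\bf S0}], [{\bf S1}] found a
$2$-parameter family ${\mathcal P} \subset \mathcal{DFR}$, the {\it
Pappus representations\/}. Barbot, Lee, and Val\'erio [{\bf BLV}]
deformed these into Anosov representations of the index $2$ subgroup of
$G$, and showed that a short arc of the deformations extends to $G$.
Schwartz [{\bf S2}] then determined the entire component of
$\mathcal{DFR}$ containing $\mathcal P$, the {\it Barbot component\/}.
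Our purpose is to give a simpler proof of his theorem.

\begin{theorem}
\label{main}
There is a homeomorphism from $\R^2 \times [0,\infty)$ onto a connected
component $\mathcal B$ of $\mathcal{DFR}$. It carries
$\R^2 \times \{0\}$ onto the set of Pappus representations, and it
carries every point of $\R^2 \times (0,\infty)$ to an Anosov
representation.
\end{theorem}

The proof describes $\mathcal B$ explicitly. Put
$$\tau(\rho)=\tr \rho(\sigma_2\sigma_3\sigma_2\sigma_3).$$
Among all representations, discrete or not, in which $\rho(\sigma_2)$
has a unique fixed point and $\rho(\sigma_3)$ has order $3$, we will
find that
$${\mathcal B}=\{\tau \leq -1\}, \hskip 30pt {\mathcal P}=\{\tau=-1\}.$$

The argument in [{\bf S2}] follows the arcs of [{\bf BLV}] out to
infinity by computer algebra, proves that the resulting family is proper,
and concludes topologically that it fills up $\mathcal B$. We start
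instead with an arbitrary representation having $\tau \leq -1$. It
amounts to a single matrix $R$ of order $3$, and an eigenvector leads us
to an orthonormal basis in which $R$ has zero diagonal. In this basis
each of the four products $(R^i)^\top R^j$, $i,j \in \{1,2\}$, has
entries of one sign. This accounts for discreteness and for the Anosov
property. When $\tau=-1$, the columns of $I,R,R^2$ are the nine points of
a Pappus configuration. We take only definitions from the papers above.
Beyond standard background, the one theorem we quote is the description
of Anosov representations by singular values.

Several of the ideas have earlier sources. The function $\tau$, its value
$-1$ on $\mathcal P$, and the use of elliptic elements to bound
$\mathcal B$ appear in [{\bf S2}]. Our slice in \S \ref{slice} is a
matrix version of the {\it prism description\/} in [{\bf S3}], a paper
which relies on [{\bf BLV}] and [{\bf S2}] for discreteness and the
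Anosov property. Nested convex sets are the main tool in [{\bf S0}] and
[{\bf BLV}], and invariant cones are a standard route to singular value
gaps; see [{\bf Bir}] and [{\bf BPS}]. What we add is the zero diagonal
form, which supplies an invariant triangle for every representation with
$\tau \leq -1$.

Here is the plan.
\begin{itemize}
\item In \S 2, we fix conventions.
\item In \S 3, we show that $\{\tau \leq -1\}$ is a half-space and find
the zero diagonal form.
\item In \S 4, we identify $\{\tau=-1\}$ with $\mathcal P$.
\item In \S 5, we prove discreteness and the Anosov property.
\item In \S 6, we put these facts together.
\end{itemize}

\section{Geometric Preliminaries}

\subsection{Isometries}

Let $\P$ be the real projective plane and let $e_1,e_2,e_3$ be the
standard basis of $\R^3$. The group ${\rm Isom}(X)$ has two components,
$SL_3(\R)$ and $SL_3(\R)\Delta$. Here $\Delta$ is the geodesic symmetry
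at the origin of $X$. It satisfies $\Delta g \Delta=g^{-\top}$, the
inverse transpose, and it acts in projective geometry by sending a point
to its orthogonal line. The conjugates of $\Delta$ are the {\it elliptic
polarities\/}. An isometric involution of $X$ with a unique fixed point
has derivative $-I$ there, so it is an elliptic polarity. The centralizer
of $\Delta$ is the compact group $K=SO(3) \times \langle \Delta \rangle$.

Let ${\mathcal O} \subset SL_3(\R)$ be the set of elements of order $3$.
By the Cayley--Hamilton Theorem, an invertible matrix $N$ is a multiple
of an element of $\mathcal O$ exactly when
\begin{equation}
\label{order3}
\tr N=\tr N^2=0.
\end{equation}

\subsection{Anosov Representations}

The subgroup $G_0 \subset G$ of index $2$ is the free product of the
groups generated by $\sigma_3$ and $\sigma_3'=\sigma_2\sigma_3\sigma_2$.
Let $|g|$ be the length of the reduced word for $g \in G_0$. As in
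[{\bf BLV}], a representation of $G$ is called {\it Anosov\/} if its
restriction $G_0 \to SL_3(\R)$ is Anosov in the sense of [{\bf Lab}] and
[{\bf GW}].

Write $s_1 \geq s_2 \geq s_3$ for the singular values of a matrix. By
[{\bf KLP}] or [{\bf BPS}, \S 4], a representation
$\rho: G_0 \to SL_3(\R)$ is Anosov if and only if there are $C,\delta>0$
with
\begin{equation}
\label{gap}
\frac{s_2(\rho(g))}{s_1(\rho(g))} \leq Ce^{-\delta|g|}
\hskip 20pt \mbox{for all } g \in G_0.
\end{equation}
Replacing $g$ by $g^{-1}$ gives the same bound for $s_3/s_2$, so there is
only one Anosov condition in $SL_3(\R)$.

\section{The Representation Space}

Let $\mathcal R$ be the space of conjugacy classes of representations
such that $\rho(\sigma_2)$ is an elliptic polarity and
$\rho(\sigma_3) \in \mathcal O$, with the quotient topology. It contains
$\mathcal{DFR}$. Conjugating by a matrix that depends continuously on
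$\rho$, we can move the fixed point of $\rho(\sigma_2)$ to the origin.
Then
$$\rho(\sigma_2)=\Delta, \hskip 30pt \rho(\sigma_3)=R, \hskip 30pt
\rho(\sigma_3')=R^{-\top}.$$
Hence ${\mathcal R}={\mathcal O}/K$. Concretely, we may write $R$ in any
orthonormal basis, and we may replace $R$ by $R^{-\top}$. Neither
operation changes
$$\tau=\tr W, \hskip 30pt W=R^{-\top}R,$$
so $\tau$ is a continuous function on $\mathcal R$. From now on we {\it
define\/}
$${\mathcal B}=\{\tau \leq -1\} \subset {\mathcal R}.$$

\begin{theorem}
\label{half}
There is a homeomorphism ${\mathcal B} \to \R^2 \times [0,\infty)$ whose
last coordinate is $-1-\tau$.
\end{theorem}

\subsection{The Trace}

The skew matrix $R-R^\top$ is singular, and hence so is
$W-I=R^{-\top}(R-R^\top)$. Since $\det W=1$, the eigenvalues of $W$ are
$1,\mu,1/\mu$ for some $\mu$, and $\tau=1+\mu+1/\mu$.

\begin{lemma}
\label{elliptic}
No point of $\mathcal{DFR}$ has $-1<\tau<3$.
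\end{lemma}

\startproof
In this range $W$ has three distinct eigenvalues of modulus $1$, so it
generates a bounded group. But $W$ is the image of an element of infinite
order.
\endproof

On $\mathcal B$ the eigenvalues of $W$ are $1,-\lambda,-1/\lambda$ for a
unique $\lambda \in (0,1]$. Thus
\begin{equation}
\label{taulambda}
\tau=1-\lambda-1/\lambda,
\end{equation}
and $\tau=-1$ exactly when $\lambda=1$.

\subsection{A Slice}
\label{slice}

Let ${\mathcal S} \subset \mathcal O$ be the closed subset defined by
$$R_{11}=R_{13}=R_{31}=0, \hskip 30pt 0 \leq R_{21} \leq -R_{12}.$$
For $R \in \mathcal S$ we have $1=\det R=-R_{12}R_{21}R_{33}$, so
$-R_{12}$, $R_{21}$, and $R_{33}$ are positive. Since $\tr R=0$, we can
write
\begin{equation}
\label{N}
N=\frac{R}{R_{33}}=
\begin{pmatrix} 0&-\alpha^2&0\\ \beta^2&-1&\beta u\\ 0&\alpha v&1
\end{pmatrix}, \hskip 30pt 0<\beta \leq \alpha.
\end{equation}
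For a matrix of this shape, Equation \ref{order3} says that
$$uv=\alpha\beta-\frac{1}{\alpha\beta}.$$
Also $Ne_1=-(\beta^2/\alpha^2)N^\top e_1$. So $-\beta^2/\alpha^2$ is an
eigenvalue of $W$, the class of $R$ lies in $\mathcal B$, and
$\lambda=\beta^2/\alpha^2$. Any $(u,v) \in \R^2$ determines
$\alpha\beta>0$ uniquely and continuously, and $\lambda$ determines
$\beta/\alpha$. Therefore the coordinates $(u,v,\lambda)$ identify
$\mathcal S$ with $\R^2 \times (0,1]$.

\begin{lemma}
\label{fibers}
The map ${\mathcal S} \to \mathcal B$ is onto. Its fibers are the orbits
of the quarter turn $(u,v,\lambda) \to (-v,u,\lambda)$.
\end{lemma}

\startproof
Given $R$ with $\tau \leq -1$, take a unit eigenvector $f_1$ of $W$ with
eigenvalue $-\lambda$. Then $Rf_1=-\lambda R^\top f_1$. Taking the dot
product with $f_1$ gives $(1+\lambda)\,Rf_1 \cdot f_1=0$. So $f_1$ and
$f_2=Rf_1/\|Rf_1\|$ begin an orthonormal basis $f_1,f_2,f_3$. In this
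basis the matrix of $R$ lies in $\mathcal S$.

Now let $R \in \mathcal S$, and let $f_1,f_2,f_3$ be any orthonormal
basis in which the matrix of $R$ again lies in $\mathcal S$. Then $f_1$
is in the $(-\lambda)$-eigenspace of $W$, which is the kernel of
$N+\lambda N^\top$. This is the line spanned by $e_1$: for $\lambda<1$
the eigenvalue is simple, and for $\lambda=1$ the lower right
$2 \times 2$ minor of $N+N^\top$ is $-4-(\beta u+\alpha v)^2 \neq 0$.
Negating the whole basis if necessary, we have $f_1=e_1$. Then
$f_2=Rf_1/\|Rf_1\|=e_2$ and $f_3=\pm e_3$. So the $SO(3)$-orbit of $R$
meets $\mathcal S$ exactly at $(u,v,\lambda)$ and $(-u,-v,\lambda)$.

The rest of the $K$-orbit of $R$ is the $SO(3)$-orbit of $R^{-\top}$. In
the bases $(e_1,e_2,e_3)$ and $(e_2,-e_1,e_3)$, the matrices of
$N^{-\top}$ are respectively
$$\begin{pmatrix} -1&-\alpha^{-2}&v/\alpha\\ \beta^{-2}&0&0\\
-u/\beta&0&1 \end{pmatrix}, \hskip 30pt
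\begin{pmatrix} 0&-\beta^{-2}&0\\ \alpha^{-2}&-1&-v/\alpha\\
0&u/\beta&1 \end{pmatrix}.$$
The second one is Equation \ref{N} with $(1/\beta,1/\alpha,-v,u)$ in
place of $(\alpha,\beta,u,v)$. Its coordinates are $(-v,u,\lambda)$.
\endproof

Since $K$ is compact and $\mathcal S$ is closed, the surjection
${\mathcal S} \to \mathcal B$ is a closed map. The map
$$(u,v,\lambda) \to \big((u+iv)^4,\ \lambda+1/\lambda-2\big)$$
is a closed continuous surjection from $\mathcal S$ to
$\C \times [0,\infty)$, and by Lemma \ref{fibers} it has the same fibers.
The two quotients are therefore homeomorphic. In view of Equation
\ref{taulambda}, this proves Theorem \ref{half}.

\subsection{Clearing the Diagonal}

The rest of the paper concerns the matrices
\begin{equation}
\label{A}
A=\begin{pmatrix} 0&-x&-y\\ \lambda x&0&c\\ \lambda y&d&0 \end{pmatrix},
\hskip 25pt
\begin{array}{l} x,y,c,d>0, \quad 0<\lambda \leq 1,\\[3pt]
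cd=\lambda(x^2+y^2). \end{array}
\end{equation}
Each one is invertible, satisfies Equation \ref{order3}, and has
$Ae_1=-\lambda A^\top e_1$. So it is a multiple of some
$R \in \mathcal O$ whose class lies in $\mathcal B$, and $\lambda$ has
the same meaning as before.

\begin{lemma}
\label{zero}
Every point of $\mathcal B$ comes from a matrix $A$ as in Equation
\ref{A}.
\end{lemma}

\startproof
Start with $N$ as in Equation \ref{N}. The function $f \to Nf \cdot f$ is
negative at $e_2$ and positive at $e_3$. So it vanishes at
$f_2=\cos\theta\, e_2+\sin\theta\, e_3$ for some $\theta \in (0,\pi/2)$.
It also vanishes at $e_1$, and $\tr N=0$, so it vanishes at
$f_3=\sin\theta\, e_2-\cos\theta\, e_3$. In the orthonormal basis
$(-e_1,f_2,f_3)$, the matrix of $-N$ has the shape of $A$, with
$x=\alpha^2\cos\theta$ and $y=\alpha^2\sin\theta$ and some real $c,d$.
From $\tr A^2=0$ we get $cd=\lambda(x^2+y^2)>0$. From
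$\det A=-\lambda xy(c+d)<0$ we get $c+d>0$. Hence $c,d>0$.
\endproof

\subsection{Formulas}

Using $cd=\lambda(x^2+y^2)$ we find
\begin{equation}
\label{B}
B=A^2=\begin{pmatrix} -cd&-dy&-cx\\ \lambda cy&\lambda y^2&-\lambda xy\\
\lambda dx&-\lambda xy&\lambda x^2 \end{pmatrix}.
\end{equation}
Let $A_j$ and $B_j$ be the columns of $A$ and $B$. Their dot products are
\begin{equation}
\label{gram}
\begin{array}{l@{\hskip 30pt}l}
A_1 \cdot A_2=\lambda dy, &
B_1 \cdot B_2=dy(cd-\lambda^2x^2)+\lambda^2cy^3,\\[3pt]
A_1 \cdot A_3=\lambda cx, &
B_1 \cdot B_3=cx(cd-\lambda^2y^2)+\lambda^2dx^3,\\[3pt]
A_2 \cdot A_3=xy, &
B_2 \cdot B_3=(1-\lambda)cdxy,
\end{array}
\end{equation}
together with the entries $B_i \cdot A_j$ of
\begin{equation}
\label{U}
U=B^\top A=\begin{pmatrix}
\lambda^2xy(c+d)&dx(c+\lambda d)&cy(d+\lambda c)\\
0&(1-\lambda)dxy&y^2(d+\lambda c)\\
0&x^2(c+\lambda d)&(1-\lambda)cxy \end{pmatrix}.
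\end{equation}
Since $cd$ exceeds both $\lambda^2x^2$ and $\lambda^2y^2$, we can read
off the following.

\begin{lemma}
\label{nonneg}
The matrices $A^\top A$, $B^\top B$, $U$, $U^\top$ have nonnegative
entries. If $\lambda<1$, all their entries are positive except for
$U_{21},U_{31}$ and the corresponding two entries of $U^\top$.
\end{lemma}

\section{The Pappus Modular Groups}

\subsection{Definitions}

We recall the construction of [{\bf S0}]; see also [{\bf BLV}, \S\S 3--5]
and [{\bf S1}, \S 3].

\medskip
\noindent
{\bf Marked Boxes:\/}
A {\it convex marked box\/} $M=(p,q,r,s;t,b)$ consists of the consecutive
vertices $p,q,r,s$ of a convex quadrilateral in $\P$, a point $t$
interior to the side $pq$, and a point $b$ interior to the side $rs$.
Pappus's Theorem produces three more collinear points,
\begin{equation}
\label{pappus}
p'=\overline{bq} \cap \overline{tr}, \hskip 25pt
q'=\overline{bp} \cap \overline{ts}, \hskip 25pt
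m=\overline{pr} \cap \overline{qs}.
\end{equation}
The three box operations send $M$ to
$$(s,r,p,q;b,t), \hskip 25pt (p,q,p',q';t,m), \hskip 25pt
(p',q',s,r;m,b).$$

\noindent
{\bf The Representation:\/}
The {\it Pappus representation\/} of $M$ sends $\sigma_3$ to the
projective transformation that permutes these three boxes cyclically. Its
orbits include
\begin{equation}
\label{orbits}
b \to t \to m, \hskip 25pt p \to p' \to s, \hskip 25pt q \to q' \to r.
\end{equation}
It sends $\sigma_2$ to the polarity that exchanges $M$ with the first of
the three boxes. This polarity takes each vertex of the triangles $bpq$
and $trs$ to the opposite side of the same triangle. The two maps are
determined by what they do to $p,q,r,s$. Projectively equivalent boxes
give conjugate representations.

\subsection{The Boundary of the Half-Space}

\begin{lemma}
\label{boundary}
${\mathcal P}=\{\tau=-1\}$.
\end{lemma}

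\startproof
Take $A$ as in Equation \ref{A}, with $\lambda=1$. Name the points of
$\P$ given by the columns of $I$, $A$, $B$, in order, as
$$(b,p,q), \hskip 30pt (t,p',q'), \hskip 30pt (m,s,r).$$
The points $p,q,r,s$ are represented by the vectors
$$\begin{array}{l@{\hskip 30pt}l}
\hat p=(c+d)y\,e_2, & \hat q=(c+d)x\,e_3,\\[3pt]
\hat r=d\,(-c,-y,x), & \hat s=c\,(-d,y,-x).
\end{array}$$
These span $\R^3$ and satisfy $\hat p+\hat r=\hat q+\hat s$. So a linear
isomorphism takes them to $(0,1,1)$, $(1,1,1)$, $(1,0,1)$, $(0,0,1)$, the
consecutive vertices of the unit square in the affine patch. The points
$t$ and $b$ are represented by $x^2\hat p+y^2\hat q$ and
$c\hat r+d\hat s$, so they go to
$$\Big(\frac{y^2}{x^2+y^2},\,1\Big), \hskip 30pt
\Big(\frac{c}{c+d},\,0\Big).$$
Hence $M=(p,q,r,s;t,b)$ is a convex marked box. The constraint
$cd=x^2+y^2$ leaves the ratios $x/y$ and $c/d$ free. So every convex
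marked box is projectively equivalent to one obtained in this way.

We claim that $A$ defines the Pappus representation of $M$. Equation
\ref{orbits} holds by our choice of names. Since $A_{22}=A_{33}=0$, the
triples $\{b,q,p'\}$ and $\{b,p,q'\}$ are collinear. So are their images
under $A$ and $A^2$, namely
$$\{t,q',s\}, \hskip 15pt \{t,p',r\}, \hskip 15pt
\{m,r,p\}, \hskip 15pt \{m,s,q\}.$$
These six collinearities are Equation \ref{pappus}. Finally, $b,p,q$ are
mutually orthogonal, and so are $t,r,s$, because
$B_2 \cdot A_1=B_3 \cdot A_1=B_2 \cdot B_3=0$ by Equations \ref{gram} and
\ref{U}. Hence $\Delta$ is the required polarity.

So the matrices $A$ with $\lambda=1$ give exactly the classes in
$\mathcal P$. By Lemma \ref{zero} they also give exactly the classes with
$\tau=-1$.
\endproof

\section{The Anosov Picture}

Fix a point of $\mathcal B$, and represent it by a multiple $R$ of a
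matrix $A$ as in Lemma \ref{zero}. Call the four elements
$(\sigma_3')^i\sigma_3^j$, with $i,j \in \{1,2\}$, the {\it blocks\/}.
Their images under $\rho$ are the four products $(R^i)^\top R^j$. Up to
scale, these are the matrices in Lemma \ref{nonneg}.

\subsection{An Invariant Triangle}

\begin{lemma}
\label{discrete}
${\mathcal B} \subset \mathcal{DFR}$.
\end{lemma}

\startproof
This is a ping-pong argument. Let $D \subset \P$ be the open triangle of
points represented by vectors with positive entries. By Lemma
\ref{nonneg}, each block maps $D$ into itself. The matrix $A$ takes a
positive vector to one with signs $(-,+,+)$, so $R(D)$ misses $D$. Since
$R^3=I$, the triangles $D,R(D),R^2(D)$ are pairwise disjoint.

Let $g \in G_0$ be nontrivial. For some $k \in \Z/3$, the reduced word
for $\sigma_3^{-k}g\sigma_3^k$ begins and ends with nontrivial powers of
$\sigma_3$, because each end rules out at most one value of $k$. This
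word is $\sigma_3$ or $\sigma_3^2$ followed by blocks, so it maps $D$
into $R(D)$ or $R^2(D)$. Hence $\rho(g)$ moves $R^k(D)$ off itself.

All elements in some neighborhood of $I$ in $SL_3(\R)$ map each of the
three triangles to a set that meets it. So $\rho(g)$ lies outside this
neighborhood, which does not depend on $g$. The elements of $G-G_0$ go to
the other component of ${\rm Isom}(X)$. Thus $\rho$ is discrete and
faithful.
\endproof

\subsection{Tilting the Triangle}

\begin{lemma}
\label{tilt}
If $\lambda<1$, there is an orthonormal basis in which $A^\top A$,
$B^\top B$, $U$, $U^\top$ all have positive entries.
\end{lemma}

\startproof
Put $h=xy(c+d)$ and $w=\big(0,\ y(d+\lambda c),\ x(c+\lambda d)\big)$.
Equation \ref{U} gives
$$Ue_1=\lambda^2h\,e_1, \hskip 30pt (Uw)_i=h\,w_i \quad (i=2,3).$$
The matrix $J=we_1^\top-e_1w^\top$ is skew and $Je_1=w$. Conjugating by
the rotation $e^{\epsilon J}$ changes $U$ to
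$$U+\epsilon(UJ-JU)+O(\epsilon^2).$$
The first column of $UJ-JU$ is $Uw-\lambda^2hw$. For $i=2,3$ its $i$th
entry is $(1-\lambda^2)hw_i>0$. So for small $\epsilon>0$ the two zero
entries of $U$ become positive. The same then holds for $U^\top$, because
conjugation by a rotation commutes with transposition. All the other
entries were already positive, by Lemma \ref{nonneg}, and they remain so.
\endproof

\subsection{Singular Values}

The next lemma is a form of Birkhoff's contraction theorem [{\bf Bir}].
We include a direct proof.

\begin{lemma}
\label{birkhoff}
Given finitely many $3 \times 3$ matrices with positive entries, there is
some $\kappa \in (0,1)$ such that every product $P$ of $n \geq 1$ factors
chosen from them has $s_2(P)/s_1(P) \leq 6\kappa^n$.
\end{lemma}

\startproof
For pairs of indices ${\bf i}=(i<i')$ and ${\bf j}=(j<j')$, put
$$P^{\pm}_{\bf ij}=P_{ij}P_{i'j'} \pm P_{ij'}P_{i'j}.$$
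Choose $\kappa<1$ so that $|P^-_{\bf ij}| \leq \kappa P^+_{\bf ij}$ for
each given matrix and all ${\bf i},{\bf j}$. For positive matrices $P,Q$,
expanding the product gives
$$(PQ)^-_{\bf ij}=\sum_{\bf k} P^-_{\bf ik}Q^-_{\bf kj}, \hskip 30pt
(PQ)^+_{\bf ij} \geq \sum_{\bf k} P^+_{\bf ik}Q^+_{\bf kj}.$$
By induction, a product $P$ of $n$ factors satisfies
$$|P^-_{\bf ij}| \leq \kappa^nP^+_{\bf ij} \leq 2\kappa^ns_1(P)^2.$$
The $3 \times 3$ matrix $P^-=\Lambda^2P$ has operator norm
$s_1(P)s_2(P)$, and this norm is at most $3\max|P^-_{\bf ij}|$.
\endproof

\begin{lemma}
\label{anosov}
Every representation with $\tau<-1$ is Anosov.
\end{lemma}

\startproof
Here $\lambda<1$. Scaling and orthogonal changes of basis do not affect
$s_2/s_1$. So, by Lemmas \ref{tilt} and \ref{birkhoff}, the image of a
product of $n$ blocks has $s_2/s_1 \leq 6\kappa^n$. After we delete at
most one letter from each end, the reduced word for any $g \in G_0$
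becomes a product of $n \geq |g|/2-1$ blocks. The deleted letters change
the singular values by uniformly bounded factors. This gives Equation
\ref{gap}.
\endproof

\section{Proof of the Main Theorem}

By Lemmas \ref{discrete} and \ref{elliptic},
$${\mathcal B}=\mathcal{DFR} \cap \{\tau \leq -1\}=
\mathcal{DFR} \cap \{\tau<3\}.$$
So $\mathcal B$ is both closed and open in $\mathcal{DFR}$. By Theorem
\ref{half} it is homeomorphic to $\R^2 \times [0,\infty)$. In particular
it is connected, and hence it is a component of $\mathcal{DFR}$. The
subset $\R^2 \times \{0\}$ corresponds to $\{\tau=-1\}$, which is the set
of Pappus representations by Lemma \ref{boundary}. The subset
$\R^2 \times (0,\infty)$ corresponds to $\{\tau<-1\}$, which consists of
Anosov representations by Lemma \ref{anosov}. This proves Theorem
\ref{main}.

\section{References}

\noindent
[{\bf Bir}] G. Birkhoff, {\it Extensions of Jentzsch's theorem\/},
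Trans. Amer. Math. Soc. {\bf 85} (1957)
\vskip 8pt
\noindent
[{\bf BLV}] T. Barbot, G.-S. Lee, V. P. Val\'erio, {\it Pappus Theorem,
Schwartz representations and Anosov representations\/}, Ann. Inst.
Fourier {\bf 68} (2018)
\vskip 8pt
\noindent
[{\bf BPS}] J. Bochi, R. Potrie, A. Sambarino, {\it Anosov
representations and dominated splittings\/}, J. Eur. Math. Soc.
{\bf 21} (2019)
\vskip 8pt
\noindent
[{\bf GW}] O. Guichard, A. Wienhard, {\it Anosov representations: domains
of discontinuity and applications\/}, Invent. Math. {\bf 190} (2012)
\vskip 8pt
\noindent
[{\bf KLP}] M. Kapovich, B. Leeb, J. Porti, {\it A Morse lemma for
quasigeodesics in symmetric spaces and euclidean buildings\/},
Geom. Topol. {\bf 22} (2018)
\vskip 8pt
\noindent
[{\bf Lab}] F. Labourie, {\it Anosov flows, surface groups and curves in
projective space\/}, Invent. Math. {\bf 165} (2006)
\vskip 8pt
\noindent
[{\bf S0}] R. E. Schwartz, {\it Pappus's theorem and the modular
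group\/}, Publ. Math. IH\'ES {\bf 78} (1993)
\vskip 8pt
\noindent
[{\bf S1}] R. E. Schwartz, {\it Le Retour de Pappus\/}, arXiv:2412.02417
\vskip 8pt
\noindent
[{\bf S2}] R. E. Schwartz, {\it On Pappus and Anosov Representations of
the Modular Group\/}, arXiv:2605.15317
\vskip 8pt
\noindent
[{\bf S3}] R. E. Schwartz, {\it Patterns of Geodesics, Shearing, and
Anosov Representations of the Modular Group\/}, arXiv:2412.18457

\end{document}
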